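\documentclass[11pt]{elsarticle}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conclusion}[theorem]{Conclusion}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{context}[theorem]{Context}

\newcommand{\one}{\mathbf{1}}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\res}{\mathord{\restriction}}
\newcommand{\ph}{\varphi^\lambda_k}

\begin{document}

\begin{frontmatter}
\title{A Hart-Shelah example on a grid}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a short proof of the theorem of Shelah and Villaveces that
categoricity in $L_{(2^\lambda)^+,\omega}$ can stop after finitely many
successors of $\lambda$. For every infinite $\lambda$ and every $k\geq2$ we
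construct a sentence of this logic, with arbitrarily large models, that is
categorical in $\kappa$ exactly when $2^\lambda<\kappa<\lambda^{+k}$. Both
categoricity and its failure reduce to one elementary question: whether a grid
can be covered by small subsets of its lines. The argument also removes the gap
between $\lambda^{+k}$ and the earlier bound $\beth_{k+1}(\lambda)^+$.
\end{abstract}
\end{frontmatter}

By Morley's theorem~\cite{Mo}, a countable first order theory that is
categorical in one uncountable cardinal is categorical in all of them.
Shelah~\cite{Sh} proved a version for $L_{\omega_1,\omega}$, assuming
categoricity in every $\aleph_n$ and a weak form of GCH. Hart and
Shelah~\cite{HS} showed that finitely many $\aleph_n$ are not enough. Baldwin
and Kolesnikov~\cite{BK} later found the exact categoricity spectrum of a
version of that example, and Boney and Vasey~\cite{BV} analyzed its good frames.

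Shelah and Villaveces~\cite{SV} carried the phenomenon to stronger logics. For
infinite $\lambda$ and $k\geq2$ they give a sentence of
$L_{(2^\lambda)^+,\omega}$ that is categorical in $\lambda^{+m}$ when $m<k$ and
$2^\lambda<\lambda^{+m}$, and is not categorical in any
$\kappa\geq\beth_{k+1}(\lambda)^+$. They ask whether the gap between these two
ranges can be narrowed. We prove their theorem with a different sentence, for
which there is no gap.

\begin{maintheorem}
Let $\lambda$ be infinite and $2\leq k<\omega$. There is a sentence $\ph$ of
$L_{(2^\lambda)^+,\omega}$ which has, up to isomorphism,
\begin{enumerate}
\item exactly one model of cardinality $\kappa$, if
$2^\lambda<\kappa<\lambda^{+k}$;
\item at least two models of cardinality $\kappa$, if
$\kappa\geq2^\lambda+\lambda^{+k}$; in particular, if
$\kappa\geq\beth_{k+1}(\lambda)^+$.
\end{enumerate}
\end{maintheorem}

The proof, in Sections~\ref{sec:con}--\ref{sec:fail}, is in ZFC and relies on no
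earlier result. As in~\cite{SV}, a model is built over a set $I$, its
\emph{spine}. We work over the grid $I^k\times[\lambda]^{<\aleph_0}$ instead of
over the finite subsets of $I$, and we treat all its directions alike. This has
two effects.
\begin{itemize}
\item For categoricity, each point of the grid is corrected by a single line,
and all corrections are made at once. The amalgamation of
$\mathcal P^-(n)$-systems of partial choices used in~\cite{HS,BK,SV} is not
needed.
\item For its failure, we compare two explicit models, one twisted nowhere and
one twisted everywhere. We need no partition relations, no counting of models
and no analysis of permutations of the spine.
\end{itemize}

Several ingredients are borrowed. Copies of groups without a named zero, tied by
a parity relation, come from~\cite{HS}, as does the notion of a solution. The
index set $[\lambda]^{<\aleph_0}$, the ideal $J$ below (dual to their regular
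filter) and the use of choices and correction functions come from~\cite{SV}. A
two-dimensional array with such a group copy on every row and column is used,
for another purpose, in~\cite{OA}. The comparison of a twisted and an untwisted
parity structure is also familiar from Cai, F\"urer and Immerman~\cite{CFI}.
Finally, Lemmas~\ref{cover} and~\ref{nocover} adapt the classical arguments of
Sierpi\'nski~\cite{Si} and Kuratowski~\cite{Ku} on decomposing Cartesian powers
into sets finite along the axes; see~\cite{Ha} for an exposition. Our
contribution is a sentence whose categoricity is equivalent to the existence of
such a decomposition.

\underline{A note on the cardinal $2^\lambda$:} the abstract and Section~3
of~\cite{SV} state categoricity under the hypothesis $2^\lambda<\lambda^{+m}$,
but the last theorem of their Section~2 also allows equality. At equality the
statement fails, for their sentence as for ours: spines of sizes $\lambda$ and
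$2^\lambda$ both give models of size $2^\lambda$. What remains true is the
uniqueness of the model with a spine of size $\lambda^{+m}$, and this is part of
Theorem~\ref{cat}. Section~\ref{sec:comp} gives a variant that is categorical in
$2^\lambda$ as well, provided $2^{<\lambda}<2^\lambda<\lambda^{+k}$. It also
proves amalgamation, which is the remaining assertion of their theorem.

\section{The sentence $\ph$ of $L_{(2^\lambda)^+,\omega}$}\label{sec:con}

\begin{context}
Throughout, $\lambda$ is an infinite cardinal and $k\geq2$ is an integer. We
write $\one_B$ for the characteristic function of $B$, with values in
$\mathbb Z_2$.
\end{context}

Let $S=[\lambda]^{<\aleph_0}$, and let $J$ consist of those $B\subseteq S$ for
which some $u\in S$ is contained in no member of $B$. Then $J$ is an ideal,
$S\notin J$, and $\{s\in S:a\notin s\}\in J$ for every $a<\lambda$. In
particular $|J|=2^\lambda$.

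\begin{definition}[Lines, small sets, covers]
Let $I$ be a set and $n<\omega$. Consider the \emph{grid} $I^n\times S$, with
points $p=(p_0,\dots,p_n)$.
\begin{itemize}
\item For $i\leq n$, the \emph{line} $L_i(p)$ through $p$ in direction $i$ is
the set of points that agree with $p$ outside coordinate $i$. Lines of different
directions are always regarded as distinct.
\item A subset of a line of direction $i<n$ is \emph{small} if it is finite. A
subset of a line of direction $n$ is \emph{small} if its projection to $S$
belongs to $J$.
\item A \emph{cover} assigns to every line $L$ a small set $E_L\subseteq L$, in
such a way that $\bigcup_LE_L$ is the whole grid.
\end{itemize}
The small subsets of each line form an ideal. We put $\Omega_I=I^k\times S$.
\end{definition}

\subsection{The models $M_{I,A}$}

The vocabulary consists of a unary predicate $P$ and, for each $s\in S$,
predicates $X_{0,s},\dots,X_{k,s}$, $D_s$ and $Q_s$, whose first $k$ arguments
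are required to lie in $P$. For a point $p=(\bar a,s)$ we write $X_i(p,x)$ for
$X_{i,s}(\bar a,x)$, and similarly $D(p,x,y)$ and $Q(p,x_0,\dots,x_k)$.

\begin{definition}
Let $A\subseteq\Omega_I$. The universe of $M_{I,A}$ is the disjoint union of $I$
and the set of pairs $(L,B)$, where $L$ is a line of $\Omega_I$ and
$B\subseteq L$ is small. We interpret $P$ as $I$, and declare that:
\begin{itemize}
\item $X_i(p,x)$ holds iff $x$ has the form $(L_i(p),B)$;
\item $D(p,x,y)$ holds iff $x=(L,B)$ and $y=(L,C)$ for the same line $L$, and
$p\in B\sd C$;
\item $Q(p,x_0,\dots,x_k)$ holds iff each $x_i$ has the form $(L_i(p),B_i)$ and
\[ \sum_{i\leq k}\one_{B_i}(p)=\one_A(p). \]
\end{itemize}
\end{definition}

For infinite $I$ we have $|M_{I,A}|=|I|+2^\lambda$.

As an illustration, take $k=2$ and put a lamp at each point of
$I\times I\times S$, lit exactly on $A$. Each line may switch a small set of its
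lamps. The predicate $Q$ says that, after the three lines through $p$ have
acted, the lamp at $p$ is off. The issue will be whether all the lamps can be
turned off together.

\subsection{The axioms}

\begin{definition}
The sentence $\ph$ says that the \emph{spine} $I=P$ is infinite, and that the
following hold for the points and lines of $\Omega_I$.
\begin{description}
\item[(a)] The set $\{x:X_i(p,x)\}$ depends only on the line $L=L_i(p)$; call it
the \emph{fiber} $X_L$. The fibers are nonempty and partition the complement of
$I$.
\item[(b)] $D(p,x,y)$ holds only if $x,y\in X_L$ for some line $L$ through $p$.
Put $d(x,y)=\{p:D(p,x,y)\}$. For all $x,y,z\in X_L$,
\[ d(x,y)\sd d(y,z)=d(x,z), \]
and $d(x,\cdot)$ is a bijection from $X_L$ onto the set of small subsets of $L$.
\item[(c)] $Q(p,\bar x)$ holds only if $\bar x\in\prod_{i\leq k}X_{L_i(p)}$. For
$\bar x,\bar y$ in this product, $Q(p,\bar x)$ and $Q(p,\bar y)$ have the same
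truth value iff $\sum_{i\leq k}\one_{d(x_i,y_i)}(p)=0$.
\end{description}
\end{definition}

This can be written in $L_{(2^\lambda)^+,\omega}$. To quantify over points or
lines, use $k$ variables in $P$ and a conjunction or disjunction over $S$ and
the directions. To quantify over the finite subsets of a line, use a conjunction
or disjunction over their size, followed by finitely many variables. To quantify
over the small subsets of a line of direction $k$, use a conjunction or
disjunction over $J$. For instance, when $x,y$ lie over $\{\bar a\}\times S$ and
$B\in J$, the assertion $d(x,y)=\{\bar a\}\times B$ is
\[ \bigwedge_{s\in B}D_s(\bar a,x,y)\ \wedge
   \bigwedge_{s\in S\setminus B}\neg D_s(\bar a,x,y). \]

Every $M_{I,A}$ satisfies (a)--(c), with $d((L,B),(L,C))=B\sd C$. So it is a
model of $\ph$ when $I$ is infinite.

\section{Categoricity of $\ph$ between $2^\lambda$ and $\lambda^{+k}$}
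\label{sec:cat}

There are three steps.
\begin{itemize}
\item Choosing a point in each fiber identifies any model with some $M_{I,A}$.
\item If $|I|<\lambda^{+k}$, the grid $\Omega_I$ has a cover.
\item A cover lets us change the choice so that $A$ becomes empty.
\end{itemize}

\subsection{Choices and solutions}

\begin{definition}
Let $N$ satisfy (a)--(c), with spine $I$. A \emph{choice} for $N$ is a family
$c=(c_L)$ with $c_L\in X_L$ for every line $L$. Its \emph{error set} is
\[ A_c=\{p\in\Omega_I:N\models\neg Q(p,c_{L_0(p)},\dots,c_{L_k(p)})\}. \]
A \emph{solution} is a choice with $A_c=\emptyset$.
\end{definition}

An isomorphism induces a bijection of the spines, hence of the points and of the
lines, and it carries solutions to solutions. In $M_{I,A}$, the choice
$c_L=(L,B_L)$ is a solution iff
\begin{equation}\label{eq:sol}
\sum_{i\leq k}\one_{B_{L_i(p)}}(p)=\one_A(p)\qquad\text{for all }p\in\Omega_I.
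\end{equation}

\begin{lemma}\label{coord}
Let $N$ satisfy \textup{(a)--(c)}, with spine $I$, and let $c$ be a choice for
$N$. The map $h_c$ that fixes $I$ pointwise and sends $x\in X_L$ to
$(L,d(c_L,x))$ is an isomorphism from $N$ onto $M_{I,A_c}$.
\end{lemma}

\begin{proof}
By (a) and (b), $h_c$ is a bijection that respects $P$ and the $X_i$. It
respects $D$ because $d(x,y)=d(c_L,x)\sd d(c_L,y)$ for $x,y\in X_L$. Finally,
let $x_i\in X_{L_i(p)}$ for $i\leq k$, and put $B_i=d(c_{L_i(p)},x_i)$. By (c),
$Q(p,\bar x)$ holds iff either $p\notin A_c$ and $\sum_i\one_{B_i}(p)=0$, or
$p\in A_c$ and $\sum_i\one_{B_i}(p)=1$. This is the definition of $Q$ in
$M_{I,A_c}$.
\end{proof}

\subsection{Spines of cardinality below $\lambda^{+k}$}

\begin{lemma}\label{cover}
If $n\geq1$ and $|I|<\lambda^{+n}$, then $I^n\times S$ has a cover.
\end{lemma}

\begin{proof}
We use induction on $n$. For $n=1$ we may assume $I\subseteq\lambda$. Assign the
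point $(a,s)$ to the line $I\times\{s\}$ if $a\in s$, and to the line
$\{a\}\times S$ if $a\notin s$. Every line receives a small set.

For $n>1$ we may assume that $I$ is an ordinal $\leq\lambda^{+(n-1)}$. The grid
is the union of the \emph{faces}
\[ F_{j,\alpha}=\{p:p_j=\alpha\text{ and }p_i\leq\alpha\text{ for all }i<n\}
   \qquad(j<n,\ \alpha\in I). \]
Deleting coordinate $j$ identifies $F_{j,\alpha}$ with the grid
$(\alpha+1)^{n-1}\times S$. Since $|\alpha+1|<\lambda^{+(n-1)}$, this grid has a
cover. Thus $F_{j,\alpha}$ is covered by small subsets of the lines of
$I^n\times S$ that meet it and have direction other than $j$, one subset for
each such line.

Let $E_L$ be the union of the sets that $L$ receives from all the faces. If $L$
receives a set from $F_{j,\alpha}$, then coordinate $j$ is constant on $L$, with
value $\alpha$. So at most $n$ faces contribute to $L$, and $E_L$ is small.
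\end{proof}

\begin{theorem}[Categoricity]\label{cat}
If $|I|<\lambda^{+k}$, every model of $\ph$ with spine $I$ is isomorphic to
$M_{I,\emptyset}$. Consequently there is, up to isomorphism, exactly one model
with a spine of any given infinite size below $\lambda^{+k}$, and $\ph$ is
categorical in $\kappa$ whenever $2^\lambda<\kappa<\lambda^{+k}$.
\end{theorem}

\begin{proof}
By Lemma~\ref{coord} we may assume that the model is $M_{I,A}$. By
Lemma~\ref{cover}, $\Omega_I$ has a cover $(E_L)$. Shrinking its sets, we may
take them pairwise disjoint. Then the small sets $B_L=A\cap E_L$ partition $A$,
so they satisfy~\eqref{eq:sol}. Hence $M_{I,A}$ has a solution, and
Lemma~\ref{coord} gives $M_{I,A}\cong M_{I,\emptyset}$.

The isomorphism type of $M_{I,\emptyset}$ depends only on $|I|$, and a model of
cardinality $\kappa>2^\lambda$ has a spine of cardinality $\kappa$.
\end{proof}

\section{Failure of categoricity of $\ph$ from $\lambda^{+k}$ on}
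\label{sec:fail}

We first show that the bound in Lemma~\ref{cover} is sharp.

\begin{lemma}\label{nocover}
If $n\geq0$ and $|I|\geq\lambda^{+n}$, then $I^n\times S$ has no cover.
\end{lemma}

\begin{proof}
We use induction on $n$. For $n=0$ the grid is the single line $S$, and
$S\notin J$.

Let $n>0$ and suppose that $(E_L)$ is a cover. Fix $I'\subseteq I$ of
cardinality $\lambda^{+(n-1)}$. At most $\lambda^{+(n-1)}$ lines $L$ of
direction $0$ meet $I\times(I')^{n-1}\times S$, and $E_L$ is finite for each of
them. So some $a\in I$ is not the first coordinate of any point of these sets
$E_L$. The slice $\{a\}\times(I')^{n-1}\times S$ is then covered by the sets
$E_L$ of the other directions. Their traces on the slice give a cover of
$(I')^{n-1}\times S$, contrary to the induction hypothesis.
\end{proof}

\begin{theorem}[Failure of categoricity]\label{noncat}
If $|I|\geq\lambda^{+k}$, then $M_{I,\emptyset}\not\cong M_{I,\Omega_I}$.
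\end{theorem}

\begin{proof}
The model $M_{I,\emptyset}$ has a solution: take every $B_L$ empty. If
$M_{I,\Omega_I}$ had a solution, then by~\eqref{eq:sol} every point would lie in
an odd number of the sets $B_L$, and so in at least one. These sets would form a
cover of $\Omega_I$, contradicting Lemma~\ref{nocover}.
\end{proof}

\begin{conclusion}
The Main Theorem holds.
\end{conclusion}

\begin{proof}
Part (1) is in Theorem~\ref{cat}. For part (2), apply Theorem~\ref{noncat} with
$|I|=\kappa$. Both models have cardinality $\kappa+2^\lambda=\kappa$.
\end{proof}

There are no models of size below $2^\lambda$, and spines of different sizes
occur in size $2^\lambda$. So the categoricity spectrum of $\ph$ is exactly
$\{\kappa:2^\lambda<\kappa<\lambda^{+k}\}$.

\section{Two complements}\label{sec:comp}

Neither result of this section is needed for the Main Theorem.

\subsection{Amalgamation and the associated AEC}

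In~\cite{SV}, amalgamation is stated for the cardinals
$\lambda^{+m}\geq2^\lambda$ with $m<k-1$. For our sentence it holds in all
cardinals, as it does for the Hart-Shelah example~\cite{BK}.

For $M=M_{I,A}$ and $F\subseteq I$, let $M\res F$ be the substructure consisting
of $F$ and the pairs $(L,B)$ such that $L$ meets $\Omega_F$ and
$B\subseteq\Omega_F$. Identifying $L$ with $L\cap\Omega_F$ turns $M\res F$ into
$M_{F,A\cap\Omega_F}$. Every finite subset of $M$ lies in $M\res F$ for some
finite $F$.

\begin{lemma}\label{elem}
If $I'\subseteq I$ is infinite, then $M\res I'\prec_{\infty,\omega}M$.
\end{lemma}

\begin{proof}
First we show that, for finite $F\subseteq G\subseteq I$, any solution of
$M\res F$ extends to a solution of $M\res G$. Extend it arbitrarily to a choice
$c$ for $M\res G$. Each $p\in A_c$ lies outside $\Omega_F$, so $p_j\notin F$ for
some $j<k$. As $k\geq2$, there is $i<k$ with $i\neq j$. Assign $p$ to the line
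$L_i(p)$, which misses $\Omega_F$. For each line $L$, the set $B_L$ of points
assigned to it is finite. Replace $c_L$ by the element $x$ with $d(c_L,x)=B_L$.
By (c), the result is a solution, and it extends the given one. Taking
$F=\emptyset$ shows that $M\res G$ always has a solution.

Now consider all isomorphisms $h:M\res F'\to M\res F$, where $F'\subseteq I'$
and $F\subseteq I$ are finite. They include the identity maps of the $M\res F'$,
so it suffices to show that they form a back-and-forth system between $M\res I'$
and $M$. Given $h$ and a finite enlargement of $F'$ in $I'$, or of $F$ in $I$,
extend $h\res F'$ to a bijection $g:G'\to G$ that accommodates it, with
$G'\subseteq I'$ and $G\subseteq I$ finite. Take a solution of $M\res F'$ and
its image under $h$, and extend them to solutions of $M\res G'$ and $M\res G$.
By Lemma~\ref{coord} these solutions give isomorphisms
\[ M\res G'\cong M_{G',\emptyset}\cong M_{G,\emptyset}\cong M\res G, \]
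the middle one being induced by $g$. The composite extends $h$, because $h$
matches the original solutions and preserves $d$.
\end{proof}

\begin{proposition}
$(\mathrm{Mod}(\ph),\prec_{(2^\lambda)^+,\omega})$ is an abstract elementary
class with L\"owenheim-Skolem number $2^\lambda$. It has amalgamation in every
cardinal $\geq2^\lambda$.
\end{proposition}

\begin{proof}
Let $N_0\prec N_1$ be a first order elementary extension of models of $\ph$,
with spines $I_0\subseteq I_1$. For $x,y$ in one fiber of $N_0$, the set
$d(x,y)$ is the same in both models. Indeed, lines of direction $k$ do not grow,
and in the other directions the finite size of $d(x,y)$ is first order
expressible. Extend a choice $c^0$ for $N_0$ to a choice $c^1$ for $N_1$, and
write $A_j=A_{c^j}$. Then $A_0=A_1\cap\Omega_{I_0}$, and $h_{c^1}$ extends
$h_{c^0}$ and maps $N_0$ onto $M_{I_1,A_1}\res I_0$. By Lemma~\ref{elem},
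$N_0\prec_{\infty,\omega}N_1$. So on models of $\ph$ the relation
$\prec_{(2^\lambda)^+,\omega}$ agrees with elementarity for any fragment of size
$2^\lambda$ containing $\ph$. This gives the first assertion.

Given a second extension $N_0\prec N_2$ with $N_1\cap N_2=N_0$, extend the same
$c^0$ to $c^2$ and put $M=M_{I_1\cup I_2,A_1\cup A_2}$. Since
$\Omega_{I_1}\cap\Omega_{I_2}=\Omega_{I_0}$, we have
$(A_1\cup A_2)\cap\Omega_{I_j}=A_j$ for $j=1,2$. Thus $h_{c^j}$ maps $N_j$ onto
$M\res I_j\prec_{\infty,\omega}M$. The two maps agree on $N_0$, and
$|M|=|N_1|+|N_2|$.
\end{proof}

\subsection{Replacing $2^\lambda$ by $2^{<\lambda}$}

The cardinal $2^\lambda$ entered only as the size of $J$. One more direction
lets us use smaller ideals.

\begin{theorem}\label{small}
Let $\mu=2^{<\lambda}$. Some sentence of $L_{\mu^+,\omega}$ is categorical in
every $\kappa$ with $\mu<\kappa<\lambda^{+k}$, and has two nonisomorphic models
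in every $\kappa\geq\mu+\lambda^{+k}$.
\end{theorem}

\begin{proof}
Replace $S$ by $S'=\bigcup_{\alpha<\lambda}S_\alpha$, where
$S_\alpha=\{\alpha\}\times[\alpha]^{<\aleph_0}$. In $I^n\times S'$ keep the
directions $i<n$ as they were, and replace direction $n$ by two directions:
\begin{itemize}
\item the lines $\{\bar a\}\times S_\alpha$, where a set is small if, for some
finite $v\subseteq\alpha$, none of its points $(\bar a,(\alpha,u))$ has
$v\subseteq u$;
\item the lines $\{\bar a\}\times S'$, where a set is small if it is contained
in $\{\bar a\}\times\bigcup_{\alpha<\beta}S_\alpha$ for some $\beta<\lambda$.
\end{itemize}
Each point still lies on one line of each direction, the small sets form ideals,
and $|S'|=\lambda$. Since $|\bigcup_{\alpha<\beta}S_\alpha|<\lambda$ for
$\beta<\lambda$, each new line has at most $\mu$ small subsets. Define the
models and the sentence as in Section~\ref{sec:con}, now with $k+2$ directions.
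The sentence belongs to $L_{\mu^+,\omega}$, and
$|I|\leq|M_{I,A}|\leq|I|+\mu$.

Apart from this count, Sections~\ref{sec:cat} and~\ref{sec:fail} use the
definition of $J$ only in the base cases of Lemmas~\ref{cover}
and~\ref{nocover}. For Lemma~\ref{cover}, let $I\subseteq\lambda$. Assign
$(a,(\alpha,u))$ to its line of direction $0$ if $a\in u$, to
$\{a\}\times S_\alpha$ if $a\in\alpha\setminus u$, and to $\{a\}\times S'$ if
$\alpha\leq a$. Every line receives a small set. For Lemma~\ref{nocover}, a
small subset of the line $S'$ misses some $S_\alpha$, and $S_\alpha$ is not a
small subset of itself. So $S'$ has no cover.
\end{proof}

If $2^{<\lambda}<2^\lambda<\lambda^{+k}$, this sentence is categorical in
$2^\lambda$ too. If $2^{<\lambda}=\lambda$, as under GCH, it belongs to
$L_{\lambda^+,\omega}$ and is categorical in
$\lambda^+,\dots,\lambda^{+(k-1)}$ and in no larger cardinal. For
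$\lambda=\aleph_0$ it is also categorical in $\aleph_0$, since all spines are
infinite. This recovers the theorem of~\cite{HS} for $L_{\omega_1,\omega}$, with
the sharp bound of~\cite{BK}.

\section{Remaining questions}

\begin{itemize}
\item Can $2^{<\lambda}$ be replaced by $\lambda$ in Theorem~\ref{small}, in
ZFC? In particular, we do not know in general whether categoricity in
$2^\lambda$ itself can be added to the Main Theorem when
$2^{<\lambda}=2^\lambda<\lambda^{+k}$.
\item Our exact spectrum concerns $\ph$. We have not determined where
categoricity first fails for the original sentence of~\cite{SV}.
\item The conjectures in~\cite{SV} on the number of models, tameness and good
frames have natural counterparts for $\ph$. Lemma~\ref{coord} suggests
approaching them as questions about subsets of the grid.
\end{itemize}

\end{document}
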